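# Sharp complexity bounds and finite generation of cohomology in category 𝒪 for Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Nakano and Wilbert bounded the complexity of modules in parabolic category $\mathcal O$ by the odd dimension of the Lie superalgebra. We determine the optimal bound for the general linear, orthosymplectic, exceptional, queer and periplectic superalgebras. We also prove that $\operatorname{Ext}^\bullet(M,N)$ is finitely generated over the cohomology ring for all $M,N$. As an application, we compute both complexities of every finite-dimensional simple $\mathfrak{osp}(m|2n)$-module.

## 1. Results

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be one of the complex Lie superalgebras
$$\mathfrak{gl}(m|n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4),$$
which we call *basic*, or one of $\mathfrak q(n)$ and $\mathfrak{pe}(n)$, whose even part is $\mathfrak{gl}(n)$. Fix $\mathfrak g_0=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $\mathfrak p\supseteq\mathfrak b$ be a parabolic subalgebra of $\mathfrak g_0$, with Levi factor $\mathfrak l$.

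The category $\mathcal O^{\mathfrak p}$ consists of the $\mathfrak g$-modules whose restriction lies in the parabolic BGG category of $\mathfrak g_0$. This is the category that [LNW] attaches to a principal parabolic with even part $\mathfrak p$. Put $\mathcal O=\mathcal O^{\mathfrak b}$ and $\mathcal F=\mathcal O^{\mathfrak g_0}$. Our Ext groups include both parities, and simple modules are counted up to parity. This does not affect growth rates.

The *complexity* $c_{\mathfrak p}(M)$ is the least integer $c\ge0$ such that
$$\sum_{L\text{ simple}}\dim\operatorname{Ext}^i_{\mathcal O^{\mathfrak p}}(M,L)=O(i^{c-1}).$$
In $\mathcal F$ it is also called the *z-complexity*. Write $U=U(\mathfrak g)$, let $\ell(M)$ be the length of $M$ over $\mathfrak g_0$, and put $R=H^\bullet(\mathfrak g,\mathfrak g_0;\mathbb C)=S(\mathfrak g_1^*)^{\mathfrak g_0}$.

### Previous results

- Lai, Nakano and Wilbert proved $c_{\mathfrak p}(M)\le\dim\mathfrak g_1$ [LNW, Theorem D], extending Coulembier and Serganova [CS]. This is the general bound recorded in the recent survey [GN]. They also proved finite generation of $\operatorname{Ext}^\bullet(M,N)$ when $M$ is *finite-dimensional* [LNW, Theorem B].
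- For $\mathfrak{gl}(m|n)$, Zhao [Zh] recently proved the conjecture of [CS] that simple modules of atypicality $k$ in $\mathcal O$ have complexity $2k$, and distinguished Verma modules have complexity $k$. The proof uses type A Kazhdan–Lusztig theory.
- Complexities of simple modules in $\mathcal F$ were computed for $\mathfrak{gl}(m|n)$ by Boe, Kujawa and Nakano [BKN2]. El Turkey [ET] treated $\mathfrak{osp}(2|2n)$, $\mathfrak{osp}(m|2)$ and the exceptional algebras, all of defect one. Boe and Kujawa [BK] treated Kac modules for $\mathfrak{pe}(n)$.

### New results

**Theorem A.**

1. For every $\mathfrak p$,
$$\max_{M\in\mathcal O^{\mathfrak p}}c_{\mathfrak p}(M)=c_{\mathfrak p}(\mathbb C)=\begin{cases}2\operatorname{def}\mathfrak g&\text{if $\mathfrak g$ is basic},\\ n&\text{if $\mathfrak g=\mathfrak q(n)$ or $\mathfrak{pe}(n)$.}\end{cases}$$
2. Let $\mathfrak g$ be basic. If all composition factors of $M\in\mathcal O^{\mathfrak p}$ have atypicality at most $k$, then $c_{\mathfrak p}(M)\le2k$. Every central character of atypicality $k$ admits a simple module in $\mathcal O$ of complexity $2k$.

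For $\mathfrak{gl}(m|n)$ and $\mathfrak p=\mathfrak b$ this follows from [Zh]. In the other types the improvement is as follows.

| $\mathfrak g$ | bound of [LNW] | optimal bound |
|---|---|---|
| $\mathfrak{osp}(m\vert 2n)$ | $2mn$ | $2\min(\lfloor m/2\rfloor,n)$ |
| $D(2,1;\alpha),\ G(3),\ F(4)$ | $8,\ 14,\ 16$ | $2$ |
| $\mathfrak q(n),\ \mathfrak{pe}(n)$ | $n^2$ | $n$ |

**Theorem B.** For all $M,N\in\mathcal O^{\mathfrak p}$, the $R$-module $\operatorname{Ext}^\bullet_{\mathcal O^{\mathfrak p}}(M,N)$ is finitely generated. Moreover, there is a constant $C$, depending only on $\mathfrak g$, such that
$$E(M,N):=\sum_{i\ge0}\dim\operatorname{Ext}^i_U(M,N)\le C\,\ell(M)\,\ell(N).\tag{1}$$

**Theorem C.** Let $L$ be a finite-dimensional simple $\mathfrak{osp}(m|2n)$-module of atypicality $k$. Its z-complexity is $2k$. The dimensions of the terms of its minimal projective resolution in $\mathcal F$ have rate of growth $k(m+2n-2k+1)$.

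The associated variety of such an $L$ has dimension $k(m+2n-2k)$ [DS, Se], and its support variety has dimension $k$ [Ku]. So the last rate is the sum of these two dimensions, as [BKN2] found for $\mathfrak{gl}(m|n)$.

**Scope.** We do not compute the complexity of every infinite-dimensional simple module. Some restriction on $\mathfrak g$ is also necessary. Let $\mathfrak g=\mathfrak{sl}_2\ltimes\mathbb C^{0|2}$ with abelian odd part, and let $M$ be a Verma module of $\mathfrak{sl}_2$ with irrational highest weight, on which $\mathfrak g_1$ acts by zero. Then $\operatorname{Ext}^i_{\mathcal O}(M,L)=\operatorname{Hom}_{\mathfrak g_0}(S^i\mathfrak g_1\otimes M,L)$ for simple $L$. Hence $M$ has complexity $\dim\mathfrak g_1$, and $\operatorname{Ext}^\bullet(M,M)$ is infinite-dimensional although $R=\mathbb C$.

**Method.** The central estimate is (1). Its proof develops Gruson's idea [Gr] of using holonomic modules and orbits on the self-commuting cone, which she applied to finite-dimensional coefficients. Spherical subgroups enter as in finiteness theorems for Lie algebra homology, such as [AGKL]. Section 7 adapts the central character argument of Duflo and Serganova [DS] and the induction used in tensor nilpotence theorems [Th]. Section 8 uses parabolics like those of [GGNW].

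## 2. Preliminaries

*Bounded* means bounded in terms of $\mathfrak g$ alone. Constants in $O(\cdot)$ may also depend on a fixed module $M$.

Let $G$ be a connected reductive group with Lie algebra $\mathfrak g_0$ acting on $\mathfrak g$, and let $W$ be its Weyl group. Put $r=\dim\mathfrak h$. Let $Q$ be the lattice generated by the weights of $\mathfrak g$, and fix a $W$-invariant norm on $\mathfrak h^*$. Call $\mu$ *near* $\lambda$ if $\mu-\lambda\in Q$ and $\mu$ is at bounded distance from $W\lambda$. Let $\operatorname{hw}(M)$ be the set of highest weights of the $\mathfrak g_0$-composition factors of $M$. For each simple $L$, fix $\lambda_L\in\operatorname{hw}(L)$.

The BGG category $\mathcal O_0$ of $\mathfrak g_0$ has finite global dimension $D$, and its projectives have Verma flags [Hu]. It has finitely many blocks up to equivalence [So]. So its indecomposable projectives have bounded length, and Ext groups between its simples have bounded dimension.

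The functor $\operatorname{Ind}=U\otimes_{U(\mathfrak g_0)}-$ is exact, preserves projectives, and restricts to $\Lambda\mathfrak g_1\otimes-$. Every simple module is a quotient of an induced simple module. Every indecomposable projective is a summand of an induced indecomposable projective. This gives:

**(F1)** If $M$ is simple or indecomposable projective in $\mathcal O^{\mathfrak p}$, then $\ell(M)$ is bounded and the elements of $\operatorname{hw}(M)$ are near one another. Each weight is near $\lambda_L$ for boundedly many $L$.

By [LNW, Theorem A],
$$\operatorname{Ext}^\bullet_{\mathcal O^{\mathfrak p}}(M,N)=H^\bullet(\mathfrak g,\mathfrak l;\operatorname{Hom}_{\mathbb C}(M,N)).$$
Filtering cochains by their degree in $\mathfrak g_1^*$ gives a spectral sequence from $\operatorname{Ext}^q_{\mathcal O_0}(S^p\mathfrak g_1\otimes L,M)$ to $\operatorname{Ext}^{p+q}_{\mathcal O}(L,M)$. Comparing infinitesimal characters gives:

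**(F2)** If $\operatorname{Ext}^i_{\mathcal O}(L,M)\ne0$, then $\lambda_L\in\operatorname{hw}(M)+Q$ and $|\lambda_L|=O(i)$.

We also use the elementary bound for grid points on a variety:

**(F3)** An $e$-dimensional subvariety of $\mathfrak h^*$ contains $O(t^e)$ points of norm at most $t$ from a fixed coset of $Q$.

### Chern classes

Extend $\eta\in\mathfrak h^*$ to $\tilde\eta\in\mathfrak g^*$ by zero on $\mathfrak n^-\oplus\mathfrak n\oplus\mathfrak g_1$. Then $\omega(\eta)=d\tilde\eta$ is a cocycle in $C^2(\mathfrak g,\mathfrak h;\mathbb C)$. These cocycles make
$$C(M,N)=C^\bullet(\mathfrak g,\mathfrak h;\operatorname{Hom}(M,N))$$
a differential graded module over $S=S(\mathfrak h^*)$, with generators in degree two. Put
$$I_M=\ker\big(S\to\operatorname{Ext}^\bullet_{\mathcal O}(M,M)\big).$$

We have
$$C^\bullet(\mathfrak g;\operatorname{Hom}(M,N))^{\mathfrak h}=\Lambda\mathfrak h^*\otimes C(M,N),\qquad d\tilde\eta=\omega(\eta).\tag{2}$$
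This is the Koszul complex computing $C(M,N)\otimes^{\mathbf L}_S\mathbb C$. It also computes $\operatorname{Ext}_U^\bullet(M,N)$, since a generic element of $\mathfrak h$ acts invertibly and null-homotopically on the complementary subcomplex.

Let $N^\vee$ be the restricted dual of $N$, which lies in category $\mathcal O$ for the opposite Borel $\mathfrak b^-$. The complex (2) is dual to the weight-zero part of the chain complex of $M\otimes N^\vee$. Hence
$$E(M,N)=\dim H_\bullet(\mathfrak g,M\otimes N^\vee).\tag{3}$$

**Lemma 1.** For $M,N\in\mathcal O^{\mathfrak p}$ there is an isomorphism of graded $R$-modules
$$\operatorname{Ext}^\bullet_{\mathcal O}(M,N)\cong\operatorname{Ext}^\bullet_{\mathcal O^{\mathfrak p}}(M,N)\otimes H^\bullet(\mathfrak l,\mathfrak h;\mathbb C).$$
Moreover, $c_{\mathfrak p}(M)=c_{\mathfrak b}(M)$.

*Proof.* Both modules are direct sums of finite-dimensional simple $\mathfrak l$-modules. So the Hochschild–Serre filtration for $\mathfrak h\subseteq\mathfrak l\subseteq\mathfrak g$ has first page
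$$C^\bullet(\mathfrak g,\mathfrak l;\operatorname{Hom}(M,N))\otimes H^\bullet(\mathfrak l,\mathfrak h;\mathbb C).$$
By Borel's description of the cohomology of a flag variety, the second factor has a basis represented by homogeneous elements of $S$. Multiplication by the corresponding cocycles is a chain map from this tensor product to $C(M,N)$. It is an isomorphism on first pages, hence on cohomology. In particular $c_{\mathfrak p}(M)\le c_{\mathfrak b}(M)$.

Conversely, let $P$ be indecomposable projective in $\mathcal O^{\mathfrak p}$. It is a summand of some $\operatorname{Ind}P'$ with $P'$ of bounded length. By adjunction and (F1), the sum $\sum_L\dim\operatorname{Ext}^q_{\mathcal O}(P,L)$ is bounded, and it vanishes for $q>D$. Applying this to the minimal resolution of $M$ in $\mathcal O^{\mathfrak p}$ gives the reverse inequality. ∎

**Lemma 2.** Suppose $E(M,N)<\infty$. Then $\operatorname{Ext}^\bullet_{\mathcal O}(M,N)$ is finitely generated over $S$. If $\mathbf f$ is a homogeneous regular sequence contained in $I_M$ or in $I_N$, then
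$$\dim\operatorname{Ext}^i_{\mathcal O}(M,N)\le E(M,N)\,\max_{j\le i}\dim(S/(\mathbf f))^j.$$

*Proof.* By (2), the minimal semifree resolution of $C(M,N)$ has the form $S\otimes Y$, where $Y$ is nonnegatively graded of dimension $E(M,N)$. This proves finite generation.

Each member of $\mathbf f$ is a coboundary in $C(M,M)$ or $C(N,N)$, so it acts on $C(M,N)$ with an $S$-linear null-homotopy. Thus $C(M,N)$ is a direct summand of its Koszul complex on $\mathbf f$. That Koszul complex is quasi-isomorphic to a complex with underlying graded space $S/(\mathbf f)\otimes Y$. The inequality follows. ∎

Twisting $M^\vee$ by the longest element of $W$ defines a duality of $\mathcal O$. It fixes $\mathbb C$ and permutes the central characters of each atypicality. By this and Lemma 1, it suffices to prove Theorem A for the growth of
$$b_i(M)=\sum_L\dim\operatorname{Ext}^i_{\mathcal O}(L,M).$$
Let $\nu_i(M)$ be the number of nonzero terms in this sum.

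## 3. Finitely many algebraic families suffice

Fix a free $U(\mathfrak n^-)$-module $P$ on parity-homogeneous generators $v_1,\dots,v_t$, and fix $\gamma_1=0,\gamma_2,\dots,\gamma_t\in Q$. A *family* over an affine variety $Z$ consists of a morphism $\lambda:Z\to\mathfrak h^*$ and $\mathfrak g$-module structures $P_z$ on $P$ such that:

- they extend the action of $\mathfrak n^-$ and depend regularly on $z\in Z$;
- $v_j$ has weight $\lambda(z)+\gamma_j$ in $P_z$.

Each $P_z$ lies in $\mathcal O$ and respects the $Q$-grading of $P$ given by $\deg v_j=\gamma_j$.

**Lemma 3.** There are finitely many families with the following property. Every simple $L\in\mathcal O$ has a resolution
$$0\to P_D\to\dots\to P_0\to L\to0$$
whose terms have filtrations of bounded length by members $P_z$ of these families, with $\lambda(z)$ near $\lambda_L$.

We call these members the *pieces* of $L$.

*Proof.* Cover $L$ by the module induced from its $\mathfrak g_0$-projective cover. Repeat with the successive kernels, and let $P_D$ be the last kernel. Every term is projective over $\mathfrak g_0$, has bounded length, and has all its $\mathfrak g_0$-highest weights near $\lambda_L$. Its Verma flag gives it a $U(\mathfrak n^-)$-basis of boundedly many homogeneous vectors $v_j$, with weights $\mu_j$ near $\lambda_L$.

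Draw an arrow $j\to j'$ if $uv_j$ has a nonzero coefficient on $v_{j'}$ for some weight vector $u\in\mathfrak g$. Then $\mu_{j'}-\mu_j$ is a weight of $\mathfrak g$ plus a sum of positive even roots. Around a closed walk of bounded length, these sums of positive roots add up to a bounded vector, so each of them is bounded. Hence, within a strongly connected component, the differences $\mu_{j'}-\mu_j$ lie in a fixed finite subset of $Q$.

A set of vertices closed under following arrows spans a $\mathfrak g$-submodule over $U(\mathfrak n^-)$, because $\mathfrak g\,U(\mathfrak n^-)\subseteq U(\mathfrak n^-)\,\mathfrak g$. We obtain a filtration whose factors are free on the strongly connected components. Only finitely many choices of $t$, parities and $\gamma_j$ occur in these factors.

For a fixed choice, a module structure is determined by $\lambda$ and the vectors $uv_j$, with $u$ in a weight basis of $\mathfrak g$. These vectors lie in fixed finite-dimensional graded components of $P$. The module axioms are polynomial equations in these data. They define the required variety $Z$. ∎

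By generic smoothness we may stratify the parameter spaces. So we assume that each $Z$ is smooth and irreducible, and that $d\lambda$ has constant rank $e_Z=\dim\overline{\lambda(Z)}$.

## 4. A dimension estimate

Put $s=\dim\mathfrak g_1$ and $X=\{x\in\mathfrak g_1:[x,x]=0\}$. For $x\in X$, let $\mathfrak c_x$ be its centralizer in $\mathfrak g_0$. Then $\mathfrak a_x=[x,\mathfrak g_1]$ is an ideal of $\mathfrak c_x$. Set
$$\mathfrak s_x=(\mathfrak a_x\oplus\mathfrak a_x)+\operatorname{diag}\mathfrak c_x\subseteq\mathfrak g_0\oplus\mathfrak g_0.$$
Let $\mathcal B$ be the flag variety of $G$.

**Lemma 4.** The group $G$ has finitely many orbits on $X$. Each $\mathfrak s_x$ contains the Lie algebra of a subgroup of $G\times G$ with finitely many orbits on $\mathcal B\times\mathcal B$.

*Proof.* For the second claim we find a parabolic subgroup of $G$, with unipotent radical $N_x$ and Levi subgroup a product $G'G''$ of commuting reductive factors, and a spherical subgroup $K\subseteq G'$, such that
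$$\operatorname{Lie}N_x+\operatorname{Lie}K\subseteq\mathfrak a_x,\qquad \operatorname{Lie}G''\subseteq\mathfrak c_x.$$
Then $(N_xK\times N_xK)\operatorname{diag}G''$ is spherical in $G\times G$, being parabolically induced from a spherical subgroup of a Levi subgroup. A spherical subgroup has finitely many orbits on the flag variety, by the theorem of Brion and Vinberg [Br].

*Nonexceptional $\mathfrak g$.* Let $V$ be the natural module. Then $\mathfrak g$ is a direct summand of the $\mathfrak g$-module $\mathfrak{gl}(V)$. So $\mathfrak a_x$ consists of the elements of $\mathfrak c_x$ that are null-homotopic on $(V,x)$. These are the elements acting by zero on $\ker x/\operatorname{im}x$.

Take the parabolic stabilizing $\operatorname{im}x\subseteq\ker x\subseteq V$. Let $G''$ be the factor of its Levi subgroup acting on $\ker x/\operatorname{im}x$, and $G'$ the factor acting on the other two subquotients. Let $K$ be the stabilizer of $x$ in $G'$. The required inclusions follow from the description of $\mathfrak a_x$.

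Given the flag, $x$ is an odd isomorphism $V/\ker x\to\operatorname{im}x$ compatible with the structure on $V$. For $\mathfrak{gl}$, $\mathfrak{osp}$ and $\mathfrak q$, this datum consists of one or two invertible matrices, and $(G',K)$ is a product of pairs $(GL_a\times GL_a,GL_a)$. For $\mathfrak{pe}$, it consists of a nondegenerate symmetric form and a nondegenerate alternating form, and
$$(G',K)=(GL_a\times GL_{2b},\,O_a\times Sp_{2b}).$$
These pairs are symmetric, hence spherical. In each case $G'$ is transitive on the possible data, and there are finitely many $G$-orbits of flags. So $X$ has finitely many orbits.

*Exceptional $\mathfrak g$.* Every nonzero $x\in X$ is conjugate to an isotropic root vector [DS], which is an extremal vector of the simple $G$-module $\mathfrak g_1$. Take the parabolic stabilizing $\mathbb Cx$. Let $G''$ be the derived group of its Levi subgroup, $G'$ the connected centre, and $K=1$. The algebra $\mathfrak c_x$ lies in the parabolic and contains $\operatorname{Lie}G''$. With respect to the invariant form, $\mathfrak a_x=\mathfrak c_x^\perp$, which contains $\operatorname{Lie}N_x$. For $x=0$, take $G''=G$. ∎

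Define $\mathcal Z\subseteq\mathfrak g_1\times\mathfrak g_1^*\times\mathfrak g_0^*\times\mathfrak g_0^*$ to be the set of $(x,\xi,\varphi,\psi)$ satisfying
$$\begin{gathered}[x,x]=0,\qquad \varphi(\mathfrak b)=\psi(\mathfrak b^-)=0,\qquad \varphi([x,\mathfrak g_1])=\psi([x,\mathfrak g_1])=0,\\ \varphi(u)+\psi(u)+\xi([u,x])=0\quad\text{for all }u\in\mathfrak g_0.\end{gathered}$$

**Lemma 5.** $\dim\mathcal Z\le s$.

*Proof.* Fix an orbit $Gx\subseteq X$. Let $Y$ be the variety of triples $(x',\varphi,\psi)$ with $x'\in Gx$, $\varphi\in\mathfrak b^\perp$, $\psi\in(\mathfrak b^-)^\perp$ and $(\varphi,\psi)\perp\mathfrak s_{x'}$. The part of $\mathcal Z$ over $Gx$ maps to $Y$. Its fibres have dimension at most $s-\dim Gx$, because $\xi$ is prescribed on $[\mathfrak g_0,x']$. It remains to prove $\dim Y\le\dim Gx$.

Consider $\tilde Y=\{(g,\varphi,\psi):(g^{-1}x,\varphi,\psi)\in Y\}$ and the map
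$$\tilde Y\to T^*\mathcal B\times T^*\mathcal B,\qquad(g,\varphi,\psi)\mapsto\big((g\mathfrak b,g\varphi),(g\mathfrak b^-,g\psi)\big).$$
Its fibres have dimension at most $r$. By Lemma 4 its image lies in a finite union of conormal bundles, of dimension $2\dim\mathcal B=\dim G-r$. Thus $\dim\tilde Y\le\dim G$, which gives $\dim Y\le\dim Gx$. ∎

## 5. Proof of Theorem B

To prove (1), we may assume that $M$ and $N$ are simple. Apply Lemma 3 to $M$, and to $N^\vee$ with the opposite Borel. By (3), it suffices to bound $\dim H_\bullet(\mathfrak g,T)$ uniformly for $T=P_z\otimes P'_{z'}$. Here $P_z$ and $P'_{z'}$ run through fixed families for $\mathfrak b$ and $\mathfrak b^-$.

**Step 1: a complex over the Weyl algebra.** Choose bases $u_a$ of $\mathfrak g_0$ and $y_i$ of $\mathfrak g_1$. Let the dual coordinates $x^i$ act on $S(\mathfrak g_1)$ by differentiation. Together with the multiplication operators they generate a Weyl algebra $A$ in $s$ pairs of variables.

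The differential of the chain complex $\Lambda\mathfrak g_0\otimes S(\mathfrak g_1)\otimes T$ is, up to conventional signs,
$$\partial=\sum_a\iota^a(u_a+\mu_a)+\sum_ix^iy_i+\sum_a\kappa^a\varepsilon_a+\partial_0 .$$
Here $u_a$ and $y_i$ act on $T$. The odd operators $\iota^a$ and $\varepsilon_a$ are contraction and exterior multiplication on $\Lambda\mathfrak g_0$, and $\partial_0$ acts only on $\Lambda\mathfrak g_0$. The quadratic element $\mu_a\in A$ is the adjoint action of $u_a$ on $S(\mathfrak g_1)$. The quadrics $\kappa^a$ are defined by $\frac12[x,x]=\sum_a\kappa^a(x)u_a$.

Since $S(\mathfrak g_1)$ is a faithful $A$-module, the same formula makes
$$\mathcal K=\Lambda\mathfrak g_0\otimes A\otimes T$$
a $\mathbb Z/2$-graded complex of free right $A$-modules. Let $\mathcal H$ be its homology. The original chain complex is $\mathcal K\otimes_AS(\mathfrak g_1)$. Resolving $S(\mathfrak g_1)=A/\sum Ax^i$ by its finite Koszul complex gives
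$$\dim H_\bullet(\mathfrak g,T)\le\dim H_\bullet^{\mathrm{Kos}}(x^1,\dots,x^s;\mathcal H).\tag{4}$$

**Step 2: the symbol.** Give $A$ the Bernstein filtration, with generators in degree one. Filter $U$ by placing $\mathfrak g_1$ in degree one and $\mathfrak g_0$ in degree two. Then $\operatorname{gr}U$ is a Clifford algebra, finite over its central subalgebra $S(\mathfrak g_0)$.

Let $P^+\subset P$ be the sum of the graded components whose degree is some $\gamma_j$ plus a sum, possibly empty, of positive even roots. It is finite-dimensional and $\mathfrak b$-stable, and it generates $P_z$. Put $F_jP_z=U_{\le j}P^+$. Then $\operatorname{gr}P_z$ is finitely generated over $S(\mathfrak g_0)$ and is killed by $\mathfrak b$. Filter $P'_{z'}$ in the same way, and place $\Lambda\mathfrak g_0$ in degree zero.

Now $\operatorname{gr}\mathcal K$ is a finitely generated graded module over
$$B=\mathbb C[\mathfrak g_1\times\mathfrak g_1^*\times\mathfrak g_0^*\times\mathfrak g_0^*].$$
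The operator $\partial$ has filtration degree two. Its symbol $\bar\partial$ is $B$-linear and consists of the first three sums. For $y\in\mathfrak g_1$, the supercommutators of $\bar\partial$ with $\iota^a$, $\varepsilon_a$, $y\otimes1$ and $1\otimes y$ are, up to sign,
$$\kappa^a(x),\qquad\varphi(u_a)+\psi(u_a)+\xi([u_a,x]),\qquad\varphi([x,y]),\qquad\psi([x,y]).$$
These functions therefore annihilate $H(\operatorname{gr}\mathcal K)$. So this module is supported on $\mathcal Z$.

For the induced filtration, $\operatorname{gr}\mathcal H$ is a subquotient of $H(\operatorname{gr}\mathcal K)$. Lemma 5 gives
$$\dim F_j\mathcal H\le C_1(j+1)^s\quad\text{for all }j\ge0,\tag{5}$$
where $C_1$ depends only on the Hilbert function of $H(\operatorname{gr}\mathcal K)$.

**Step 3: uniformity.** Carry out Step 2 over the coordinate ring of an irreducible affine subvariety $Z''\subseteq Z\times Z'$. The two associated graded modules, the cokernel of $\bar\partial$ and its homology are finitely generated over polynomial rings over $\mathbb C[Z'']$. By generic freeness, they are all flat over a dense open subset of $Z''$.

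On that subset, forming associated graded modules and homology commutes with specialization, and the Hilbert function of $H(\operatorname{gr}\mathcal K)$ is constant. By Noetherian induction only finitely many Hilbert functions occur on $Z\times Z'$. So $C_1$ can be chosen independently of $z$ and $z'$.

**Step 4: Koszul homology.** We use three standard facts about $A$ [Co].

- A module with a filtration satisfying (5) is holonomic, of length at most $s!\,C_1$.
- Its localization at a polynomial $f(x)$ of degree $d$ satisfies (5) with constant $(d+1)^sC_1$, for the filtration $F_{(d+1)j}f^{-j}$.
- By Kashiwara's lemma, a module on which all $x^i$ are locally nilpotent is a direct sum of copies of one simple module. That simple module has one-dimensional Koszul homology.

By the first two facts, the Čech complex
$$\mathcal H\to\bigoplus_i\mathcal H[1/x^i]\to\dots\to\mathcal H[1/(x^1\cdots x^s)]$$
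has terms of bounded length. Its total Koszul homology equals that of $\mathcal H$, since the localized terms have none. The $x^i$ are locally nilpotent on its cohomology. The third fact therefore bounds the right side of (4). This proves (1).

**Step 5: finite generation.** By Lemma 2, $\operatorname{Ext}^\bullet_{\mathcal O}(M,N)$ is finitely generated over $S$, hence over $H^\bullet(\mathfrak g,\mathfrak h;\mathbb C)$. That ring is a finite $R$-module, by Lemma 1 with $\mathfrak p=\mathfrak g_0$. By Lemma 1 again, $\operatorname{Ext}^\bullet_{\mathcal O^{\mathfrak p}}(M,N)$ is an $R$-summand of $\operatorname{Ext}^\bullet_{\mathcal O}(M,N)$. This proves Theorem B. ∎

## 6. Upper bounds for 𝔮(n) and 𝔭𝔢(n)

The next lemma says that each direction in which a module deforms kills a Chern class.

**Lemma 6.** In a family, $d\lambda(T_zZ)\subseteq I_{P_z}$.

*Proof.* Differentiate the action along a tangent vector with image $\eta\in\mathfrak h^*$. This gives a 1-cocycle $\dot\rho:\mathfrak g\to\operatorname{End}(P_z)$. It is $\mathfrak h$-invariant, because all members of the family respect the same $Q$-grading. For $H\in\mathfrak h$ we have $\dot\rho(H)=\eta(H)\operatorname{id}$. So $\tilde\eta\operatorname{id}-\dot\rho$ is a cochain relative to $\mathfrak h$, and its coboundary is $\omega(\eta)\operatorname{id}$. ∎

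**Proposition 7.** For $M\in\mathcal O$, we have $b_i(M)=O\big(i^{r-1}+\nu_i(M)\big)$.

*Proof.* For each $L$ contributing to $b_i(M)$, Lemma 3 bounds its contribution by a sum of boundedly many terms $\dim\operatorname{Ext}^{i-j}_{\mathcal O}(P_z,M)$. Here $P_z$ is a piece of $L$ and $0\le j\le D$. Group these terms by family, and write $e=e_Z$.

Suppose $e<r$. By (1) and Lemmas 2 and 6, each term is $O(i^{r-e-1})$, uniformly in $z$. By (F2) and (F3), only $O(i^e)$ values $\lambda(z)$ occur. By (F1), each value occurs for boundedly many $L$. The total is $O(i^{r-1})$.

If $e=r$, the same lemmas show that each term is $O(1)$. The total is $O(\nu_i(M))$. ∎

For $\mathfrak q(n)$ and $\mathfrak{pe}(n)$ we have $r=n$. So the upper bound in Theorem A follows once we show $\nu_i(M)=O(i^{n-1})$.

For $\mathfrak q(n)$ the identity matrix is central. The contributing $\lambda_L$ thus lie on finitely many hyperplanes, and (F1)–(F3) give the claim.

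For $\mathfrak{pe}(n)$ write $\mathfrak g_1=\mathfrak g^+\oplus\mathfrak g^-$, with $\mathfrak g^+=S^2\mathbb C^n$ and $\mathfrak g^-=\Lambda^2(\mathbb C^n)^*$. Let $L_0(\mu)$ be the simple $\mathfrak g_0$-module with highest weight vector $v_\mu$. Every simple $L$ is a quotient of
$$K(\mu)=U\otimes_{U(\mathfrak g_0+\mathfrak g^+)}L_0(\mu)$$
for some $\mu\in\operatorname{hw}(L)$.

For $a<b$, choose root vectors $y^\pm_{ab}$ of weights $\pm(\epsilon_a+\epsilon_b)$. Then
$$\prod y^+_{ab}\prod y^-_{ab}\,v_\mu=f(\mu)v_\mu$$
for a polynomial $f$. Up to sign, its part of degree $\binom n2$ is $\det\big(\tilde\mu([y^+_{ab},y^-_{cd}])\big)$. This matrix is diagonal, and its determinant is a nonzero multiple of $\prod_{a<b}(\mu_a-\mu_b)$. So $f\ne0$.

Every nonzero submodule of $K(\mu)$ contains the simple $\mathfrak g_0$-module $\Lambda^{\mathrm{top}}\mathfrak g^-\otimes L_0(\mu)$. Hence $L=K(\mu)$ if $f(\mu)\neq0$. In that case
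$$\operatorname{Ext}^i_{\mathcal O}(L,M)=H^i(\mathfrak g_0+\mathfrak g^+,\mathfrak h;\operatorname{Hom}(L_0(\mu),M)).$$
The identity matrix acts on $\mathfrak g^+$ by $2$ and has finitely many eigenvalues on $M$. So there are nonzero cochains in degree $i$ only if $2i+\sum_a\mu_a$ lies in a finite set depending on $M$.

For each $i$, the contributing $\mu$ therefore lie on $\{f=0\}$ or on one of $O(1)$ parallel hyperplanes. By (F1)–(F3), $\nu_i(M)=O(i^{n-1})$.

## 7. Upper bounds for basic algebras

It suffices to treat a simple $M$, with central character $\chi$ of atypicality $k$. The $\rho$-shifted highest weights with central character $\chi$ form a set
$$W(\sigma+\mathbb C\beta_1+\dots+\mathbb C\beta_k),\tag{6}$$
where the $\beta_j$ are linearly independent, mutually orthogonal isotropic roots orthogonal to $\sigma$ [Mu, Chapter 13].

If $k=0$, the block of $M$ is a highest weight category with finitely many simples. It has finite global dimension, so the complexity is zero.

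Let $k\ge1$. By (6) and (F1)–(F3), $\nu_i(M)=O(i^k)$. We prove below:

**Proposition 8.** The ring $S/I_M$ has Krull dimension at most $k$.

Granting this, $I_M$ contains a homogeneous regular sequence of length $r-k$. Lemma 2 and (1) give $\dim\operatorname{Ext}^i_{\mathcal O}(L,M)=O(i^{k-1})$, uniformly in $L$. Hence $b_i(M)=O(i^{2k-1})$, as required.

*Proof of Proposition 8.* For exceptional $\mathfrak g$, the ring $R$ has Krull dimension one [BKN1]. The ring $S/I_M$ is a graded subquotient of the finite $R$-module $H^\bullet(\mathfrak g,\mathfrak h;\mathbb C)$. So it has dimension at most $1=k$.

Now let $\mathfrak g$ be $\mathfrak{gl}(V)$ or $\mathfrak{osp}(V)$. Put $\bar U=U/(\ker\chi)U$, and write $x^2=\frac12[x,x]$. Let $H\in\mathfrak h$ be a zero of $I_M$, and let $\bar U^H$ be the centralizer of $H$ in $\bar U$.

**Step 1: there is $x\in\mathfrak g_1$ with $x^2=H$ and $1\notin[x,\bar U^H]$.**

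Suppose not. Let $J\subseteq\mathbb C[\mathfrak g_1]$ be generated by the coordinates of $H-x^2$, and put $\Gamma=\mathbb C[\mathfrak g_1]/J$. The tautological element $x\in\Gamma\otimes\mathfrak g_1$ commutes with $H=x^2$. So $\mathcal A=\Gamma\otimes\bar U^H$ is a differential superalgebra under $[x,-]$. By assumption, $1$ is a boundary at every closed point of $\operatorname{Spec}\Gamma$.

We claim that $\mathcal A$ is acyclic. Otherwise choose an ideal $I\subset\Gamma$ maximal such that $\mathcal A/I\mathcal A$ is not acyclic. For $f\notin I$, tensor $\mathcal A$ with
$$0\to\Gamma/(I:f)\xrightarrow{\,f\,}\Gamma/I\to\Gamma/(I,f)\to0.$$
Maximality shows that $(I:f)=I$ and that $f$ acts invertibly on $H(\mathcal A/I\mathcal A)$. Thus $I$ is prime, and $\mathcal A$ is not acyclic over the fraction field of $\Gamma/I$.

However, $\bar U^H$ has countable dimension and $\mathbb C$ is uncountable. So the linear equation $[x,a]=1$ is solvable, with $a$ in one fixed finite-dimensional subspace, on a Zariski-dense subset of the zero set of $I$. It is then solvable over the fraction field. This contradiction proves the claim.

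For a basis $\theta_j$ of $\mathfrak g_0^*$, we can therefore write
$$1=[x,a]+\sum_j\theta_j(H-x^2)\,a_j,\qquad a,a_j\in\mathbb C[\mathfrak g_1]\otimes\bar U,$$
with $a$ odd and the $a_j$ even. Consider the cochain superalgebra
$$C^\bullet(\mathfrak g;\bar U)=\Lambda\mathfrak g_0^*\otimes\mathbb C[\mathfrak g_1]\otimes\bar U$$
for the adjoint action. It has the derivation $\delta=d+\iota_H$, where $\iota_H$ is contraction. Modulo the nilpotent ideal $\mathcal N$ generated by $\mathfrak g_0^*$,
$$\delta a\equiv[x,a],\qquad\delta\theta_j\equiv\theta_j(H-x^2).$$
Let $a'$ be the $\mathfrak h$-invariant component of $a+\sum\theta_ja_j$. Then $\delta a'\in1+\mathcal N$ is invertible. Since $\delta^2=0$ on invariants, $1=\delta\big(a'(\delta a')^{-1}\big)$. It follows that $\big(C^\bullet(\mathfrak g;\operatorname{End}M)^{\mathfrak h},\delta\big)$ is acyclic.

By (2), this is the Koszul complex of $C(M,M)$ at the point $-H$ of $\operatorname{Spec}S$. The $S$-module $\operatorname{Ext}^\bullet_{\mathcal O}(M,M)$ is finitely generated, with homogeneous annihilator $I_M$. So its support contains $-H$. Adjoining the Koszul variables one at a time, Nakayama's lemma shows that the cohomology remains nonzero at $-H$. This contradiction completes Step 1.

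**Step 2: such an $x$ has rank at most $k$.**

There is an $x$-stable decomposition
$$V=V'\oplus\bigoplus_{j=1}^tV_j\quad(\mathfrak{gl}),\qquad V=V'\oplus\bigoplus_{j=1}^t(V_j\oplus V_j^*)\quad(\mathfrak{osp}),$$
with $xV'=0$, $\dim V_j=(1|1)$ and $xV_j\ne0$. In the second case the sum is orthogonal, and $V_j$, $V_j^*$ are dual isotropic subspaces. Indeed, on a nonzero eigenspace of $H$, use the spaces $\langle v,xv\rangle$ for $v$ in an even basis, and for $\mathfrak{osp}$ use the dual decomposition of the opposite eigenspace. On $\ker H$, use the normal form of square-zero elements [DS]. We call $t$ the rank of $x$.

Let $\mathfrak g'$ be $\mathfrak{gl}(V')$ or $\mathfrak{osp}(V')$. The functor taking the cohomology of $x$ on $H$-invariants is symmetric monoidal, and it kills $V_j$ and $V_j^*$. So it sends $\mathfrak g$ to $\mathfrak g'$ and, by symmetrization, $U$ to $U(\mathfrak g')$. Each central $z\in U$ is therefore of the form
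$$z=z'+[x,a_z],\qquad z'\text{ central in }U(\mathfrak g'),\quad a_z\in U^H.$$

The elements $z'-\chi(z)$ map to zero in the cohomology algebra of $(\bar U^H,[x,-])$, which is nonzero by the choice of $x$. So they lie in a primitive ideal of $U(\mathfrak g')$. By Musson's theorem [Mu, Chapter 15], this ideal annihilates a simple highest weight module $L'$.

Choose a parabolic subalgebra of $\mathfrak g$ with Levi factor $\mathfrak g'\oplus\bigoplus\mathfrak{gl}(V_j)$, and a compatible Borel subalgebra. Induce $L'$, with each $\mathfrak{gl}(V_j)$ acting by zero. The result is a highest weight module, say of highest weight $\lambda$. It contains $L'$ as a direct summand for the Levi factor, and $xL'=0$. Projecting $zv=z'v+xa_zv$ to $L'$, for $v\in L'$, shows that its central character is $\chi$.

The positive odd roots of the $\mathfrak{gl}(V_j)$ are simple, isotropic and mutually orthogonal. They are orthogonal to both $\lambda$ and $\rho$. Hence $t\le k$.

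**Step 3: conclusion.** By Step 2, $H$ has the same nonzero eigenvalues, with multiplicity, on the even and odd parts of $V$. On each part there are at most $k$ of them, or at most $k$ opposite pairs for $\mathfrak{osp}$. Such diagonal matrices lie in a finite union of $k$-dimensional subspaces of $\mathfrak h$. ∎

## 8. Lower bounds and Theorem C

Let $H_0\in\mathfrak h$ be real on $Q$ and positive on the positive even roots. Let $\mathfrak f=\mathfrak h\oplus\mathfrak f_1$ be its centralizer in $\mathfrak g$, and let $\mathfrak r$ be the sum of its nonnegative eigenspaces. Assume that the weights of $\mathfrak f_1$ vanish on $[\mathfrak f_1,\mathfrak f_1]$.

Say that $M\in\mathcal O$ has a *one-dimensional top* of weight $\lambda$ if its $\lambda(H_0)$-eigenspace is a line of weight $\lambda$, and all other eigenvalues of $H_0$ lie in $\lambda(H_0)-\mathbb R_{>0}$.

Let $M$ be such a module, let $\gamma$ be a weight of $S^i\mathfrak f_1$, and put $\mu=\lambda-\gamma$. Then $\mu$ defines a character of $\mathfrak r$. Set $\Delta(\mu)=U\otimes_{U(\mathfrak r)}\mathbb C_\mu$. We claim that
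$$\dim\operatorname{Ext}^i_{\mathcal O}(\Delta(\mu),M)=\dim(S^i\mathfrak f_1)_\gamma.\tag{7}$$
By Shapiro's lemma, this Ext group is $H^i(\mathfrak r,\mathfrak h;\operatorname{Hom}(\mathbb C_\mu,M))$. Comparing $H_0$-eigenvalues identifies the cochain complex with $\operatorname{Hom}_{\mathfrak h}(S^\bullet\mathfrak f_1\otimes\mathbb C_\mu,\mathbb C_\lambda)$. Its differential is zero, which proves (7).

Each $\Delta(\mu)$ has bounded length, and the elements of $\operatorname{hw}\Delta(\mu)$ are near $\mu$. So each simple module occurs boundedly often in all the $\Delta(\mu)$ together. Summing (7) over $\gamma$ gives
$$b_i(M)\ge C_2\dim S^i\mathfrak f_1\qquad\text{with }C_2>0.\tag{8}$$
Thus $b_i(M)$ has rate of growth at least $\dim\mathfrak f_1$.

### End of the proof of Theorem A

The trivial module always has a one-dimensional top. We choose $H_0$ as follows. In each case the assumption on $\mathfrak f_1$ holds.

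- For $\mathfrak q(n)$, take any regular dominant real $H_0$. Then $\mathfrak f_1$ is the $n$-dimensional odd part of the Cartan subalgebra.
- For $\mathfrak{pe}(n)$, take $H_0=\operatorname{diag}(n-1,n-3,\dots,1-n)$. The weights of $\mathfrak f_1$ are $\pm(\epsilon_j+\epsilon_{n+1-j})$ for $j\le n/2$, together with $2\epsilon_{(n+1)/2}$ if $n$ is odd. So $\dim\mathfrak f_1=n$.
- For basic $\mathfrak g$, take $\beta_1,\dots,\beta_k$ as in (6), and a generic real $H_0$ in their common kernel. The only roots vanishing on $H_0$ are the $\pm\beta_j$. Conjugating the data by $W$ makes $H_0$ dominant. Here $\dim\mathfrak f_1=2k$.

Taking $k=\operatorname{def}\mathfrak g$ in the last case proves part 1.

For part 2, choose a Borel subalgebra of $\mathfrak g$ inside $\mathfrak r$ in which the $\beta_j$ are simple. Then $\lambda=\sigma-\rho$ is orthogonal to every $\beta_j$. The simple module of highest weight $\lambda$ therefore has a one-dimensional top and the prescribed central character. Now apply (8). ∎

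### Proof of Theorem C

Typical simple modules are projective in $\mathcal F$, so let $k\ge1$. Atypical simple modules in $\mathcal F$ have weights in the lattice spanned by the standard weights $\epsilon_j,\delta_j$. By [Ku, Corollary 3.3.2], if two such modules have equal atypicality, each is a summand of the tensor product of the other with a finite-dimensional module. Both growth rates therefore depend only on $k$. By duality we may use injective resolutions.

*A convenient module.* Put $t=\operatorname{def}\mathfrak g-k$ and $\beta_j=\epsilon_{t+j}-\delta_{t+j}$ for $1\le j\le k$. Choose $H_0$ as above, so that its largest eigenvalues on $V$, in decreasing order, belong to $\epsilon_1,\dots,\epsilon_t,\delta_1,\dots,\delta_t$. Let $V^+$ be the isotropic subspace with these weights.

For large strictly decreasing integers $a_j$ and $a'_j$, some tensor power of $V^+$ contains a $\mathfrak{gl}(V^+)$-highest weight vector of weight
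$$\lambda=\sum_{j\le t}(a_j\epsilon_j+a'_j\delta_j),$$
by Schur–Sergeev duality [CW, Chapter 3]. This vector spans an $\mathfrak r$-stable line. The simple quotient $M$ of the $\mathfrak g$-module it generates is finite-dimensional and has a one-dimensional top. For generic $a_j,a'_j$, no isotropic root involving these coordinates is orthogonal to $\lambda+\rho$, so $M$ has atypicality $k$. By (8), Theorem A and Lemma 1, the z-complexity is $2k$.

*Dimensions: upper bound.* The even roots orthogonal to all $\beta_j$ are those of $\mathfrak{so}(m-2k)\oplus\mathfrak{sp}(2n-2k)$. Let $\Psi$ be the set of the remaining positive even roots. Then
$$a:=|\Psi|=k(m+2n-2k-1).$$

Let $I^\bullet$ be the minimal injective resolution of $M$ in $\mathcal F$. The module $I^i$ has $O(i^{2k-1})$ indecomposable summands, each of bounded $\mathfrak g_0$-length. By (6), (F1) and (F2), their $\mathfrak g_0$-highest weights have norm $O(i)$ and lie at distance $O(1)$ from $W(\sum\mathbb C\beta_j)$. Weyl's dimension formula gives $\dim I^i=O(i^{2k-1+a})$.

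*Dimensions: lower bound.* Call a weight $\gamma$ of $S^i\mathfrak f_1$ *generic* if $|\langle\gamma,\alpha^\vee\rangle|\ge\tau i$ for all $\alpha\in\Psi$. The monomials of $S^i\mathfrak f_1$ are the lattice points of a dilated $(2k-1)$-simplex, on which each of these linear forms is nonconstant. For small fixed $\tau>0$ and large $i$, at least half the monomials therefore have generic weight. By (7),
$$\tfrac12\dim S^i\mathfrak f_1\le\sum_{\gamma\text{ generic}}\ \sum_q\dim\operatorname{Ext}^q_{\mathcal O}(\Delta(\lambda-\gamma),I^{i-q}).$$

An indecomposable injective $I$ is a summand of the module coinduced from one of its simple $\mathfrak g_0$-constituents $F$. By adjunction, $\operatorname{Ext}^q_{\mathcal O}(\Delta(\mu),I)$ has bounded dimension. It vanishes unless $q\le D$ and the highest weight of $F$ is near $\mu$. So each $I$ contributes a bounded amount to the right side.

If $I$ contributes at all, Weyl's formula gives $\dim I\ge\dim F\ge\tau'i^a$ for large $i$, with $\tau'>0$ fixed. Hence
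$$\sum_{q=0}^D\dim I^{i-q}\ge\tau''i^{2k-1+a}$$
for some $\tau''>0$ and all large $i$. The rate of growth is $2k+a=k(m+2n-2k+1)$. ∎
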